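\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathscr O}
\newcommand{\M}{\mathscr M}
\newcommand{\PP}{\mathscr P}
\newcommand{\EE}{\mathscr E}
\begin{document}
\title{Long $\C^n$ with and without meromorphic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n\ge3$, a long $\C^n$ is constructed that carries no nonzero closed positive $(1,1)$-current. It has no complex hypersurfaces, no nonconstant meromorphic functions and no K\"ahler metric. This answers a question of Boc Thaler and Forstneri\v c. The construction rests on an explicit Fatou--Bieberbach domain that is not meromorphically Runge. It is also determined, in every dimension, which long $\C^n$ are $\M$-manifolds. This extends a sufficient condition found by Boudreaux and Shafikov for $n=2$. The existence of a long $\C^2$ without nonconstant meromorphic functions is shown to be equivalent to a question about Fatou--Bieberbach domains, which is left open.
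\end{abstract}
\maketitle

\section{Introduction}
Holomorphic convexity can be lost in passing to an increasing union, as was discovered by Forn\ae ss~\cite{Fo76}. This happens even for a \textit{long $\C^n$}, that is, a complex manifold exhausted by an increasing sequence of open sets $X_j$ biholomorphic to $\C^n$. Wold~\cite{Wo10} found a long $\C^2$ that is not Stein, and Boc Thaler and Forstneri\v c~\cite{BTFo16} found, for every $n\geq2$, a long $\C^n$ on which all holomorphic functions are constant.

Meromorphic functions are harder to eliminate. These examples are built from Wold's non-Runge Fatou--Bieberbach domains~\cite{Wo08}. Like their recent generalizations in~\cite{HKR26}, Wold's domains are Runge in the complement of a hypersurface, so approximation by meromorphic functions remains possible. Boc Thaler and Forstneri\v c noted that their manifolds do have nonconstant meromorphic functions, and asked whether some long $\C^n$ has none \cite[\S1, Problem~(D)]{BTFo16}. Boudreaux and Shafikov introduced $\M$-manifolds, a meromorphic counterpart of Stein manifolds, and proved that a long $\C^2$ is an $\M$-manifold provided that all the pairs $(X_j,X_{j+1})$ are meromorphically Runge~\cite[Theorem~18]{BoSh26}.

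The aim of this paper is to find the exact range of validity of their theorem. In every dimension we replace its hypothesis with a weaker one that is also necessary, and we strengthen its conclusion. We then show that for $n\ge3$ the hypothesis cannot simply be dropped: a long $\C^n$ may have no meromorphic functions other than constants.

In Section~\ref{s.crit} we prove that a long $\C^n$ is an $\M$-manifold if and only if the meromorphically convex hulls of each compact set, taken in the $X_j$, stabilize. In that case the Oka--Weil theorem holds on the manifold, and the manifold admits an injective holomorphic immersion into $\mathbb{CP}^{2n+1}$ (Theorem~\ref{t.crit}). Section~\ref{s.fb} gives, for $n\ge3$, a Fatou--Bieberbach domain in $\C^n$ that is not meromorphically Runge (Theorem~\ref{t.fb}). The main result is in Section~\ref{s.long}: for $n\ge3$ there is a long $\C^n$ without nonzero closed positive $(1,1)$-currents (Theorem~\ref{t.main}). This solves the problem of Boc Thaler and Forstneri\v c. We have not been able to decide whether such a manifold exists for $n=2$. The last section shows that either every long $\C^2$ is an $\M$-manifold or some long $\C^2$ has only constant meromorphic functions, according to whether or not all Fatou--Bieberbach domains in $\C^2$ are meromorphically Runge.

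All manifolds below are connected and second countable, and $B(a,r)$ is the open Euclidean ball with center $a$ and radius $r$.

\section{A Necessary and Sufficient Condition for a Long $\C^n$ to Be an $\M$-Manifold}\label{s.crit}

We use the terminology of~\cite{BoSh26}. Let $K$ be a nonempty compact set in a complex manifold $X$, and let $\M(X)$ be the field of meromorphic functions on $X$. The \textit{meromorphically convex hull} of $K$ is
\[
\widehat K_X=\{z\in X: |f(z)|\le\|f\|_K\text{ for all }f\in\M(X)\cap\OO(K\cup\{z\})\}.
\]
The \textit{inner hull} $\widetilde K_X$ consists of the points $z$ at which every $f\in\M(X)\cap\OO(K)$ is holomorphic and satisfies $|f(z)|\le\|f\|_K$. The set $h(K)$ consists of the points $z$ such that every complex hypersurface of $X$ through $z$ meets $K$. By \cite[Proposition~4]{BoSh26},
\begin{equation}\label{e.three}
h(K)\subseteq\widetilde K_X\subseteq\widehat K_X .
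\end{equation}
The manifold $X$ is \textit{meromorphically convex} if all the hulls $\widehat K_X$ are compact. It is an \textit{$\M$-manifold} if, in addition, any two points are separated by a global meromorphic function holomorphic at both, and global meromorphic functions provide holomorphic local coordinates at every point.

Stein manifolds $Y'\subseteq Y$ of the same dimension form a \textit{meromorphically Runge pair} if, for each compact $K\subset Y'$, every $f\in\M(Y')\cap\OO(K)$ is a uniform limit on $K$ of elements of $\M(Y)$. We need the following known facts about a Stein manifold $Y$ with $H^2(Y,\Z)=0$.
\begin{enumerate}
\item[(A)] The three hulls in~\eqref{e.three} are equal and compact \cite[Proposition~8(i)]{BoSh26}. Since every hypersurface in $Y$ is principal,
\[
\widehat K_Y=\{z\in Y: f(z)\in f(K)\text{ for all }f\in\OO(Y)\}.
\]
For $Y=\C^n$ this is the rationally convex hull.
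\item[(B)] Every function holomorphic near $\widehat K_Y$ is a uniform limit on $\widehat K_Y$ of quotients $u/v$, where $u,v\in\OO(Y)$ and $v$ has no zeros on $\widehat K_Y$ (see \cite{Hi71} and \cite[Theorem~2.1]{BoSh25}).
\item[(C)] Let $Y'\subseteq Y$ be a Stein domain with $H^2(Y',\Z)=0$. Then $(Y',Y)$ is a meromorphically Runge pair if and only if $\widehat K_{Y}=\widehat K_{Y'}$ for all compact $K\subset Y'$, and also if and only if $\widehat K_Y\subset Y'$ for all such $K$ \cite[Proposition~17]{BoSh26}.
\end{enumerate}

In the rest of this section $X$ is an $n$-dimensional complex manifold that is the union of an increasing sequence of Stein domains $X_j$ with $H^2(X_j,\Z)=0$. Every long $\C^n$ is of this kind. For a compact $K\subset X$, the hulls $\widehat K_{X_j}$ are defined for large $j$ and increase with $j$, by (A). We denote their union by $K^*$. A hypersurface of $X$ through a point of $X_j$ restricts to a hypersurface of $X_j$, so
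\begin{equation}\label{e.star}
K^*\subseteq h(K)\subseteq\widetilde K_X\subseteq\widehat K_X .
\end{equation}

The next result is a meromorphic analogue of the criteria of Markoe~\cite{Ma77} and Silva~\cite{Si78} for an increasing union of Stein manifolds to be Stein.

\begin{thm}\label{t.crit}
The following are equivalent.
\begin{enumerate}
\item[(i)] $X$ is an $\M$-manifold.
\item[(ii)] $X$ is meromorphically convex.
\item[(iii)] $K^*$ is relatively compact in $X$ for every compact $K\subset X$.
\item[(iv)] For every compact $K\subset X$, the sequence $\widehat K_{X_j}$ is eventually constant.
\end{enumerate}
When these conditions hold, so do the following.
\begin{enumerate}
\item[(a)] For every compact $K$ we have $h(K)=\widetilde K_X=\widehat K_X=\widehat K_{X_j}$ for all large $j$.
\item[(b)] If $K=\widehat K_X$, then every $f\in\OO(K)$ is a uniform limit on $K$ of functions in $\M(X)\cap\OO(K)$.
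\item[(c)] There is an injective holomorphic immersion $X\to\mathbb{CP}^{2n+1}$. In particular, $X$ is K\"ahler.
\end{enumerate}
\end{thm}

Note that (b) needs none of the additional assumptions on $K$ made in \cite[Theorem~14]{BoSh26}. Part (c) contrasts with the compact case, where an $\M$-manifold need not be K\"ahler~\cite{BoSh26b}.

The proof uses a lemma in which numerators and denominators are approximated together, as sections of a line bundle. This makes it unnecessary to keep track of indeterminacy points.

\begin{lem}\label{l.bundle}
Assume {\rm(iii)}. Let $L\subset X$ be a compact set with nonempty interior, let $j$ be so large that $\overline{L^*}\subset X_j$, let $F:X_j\to\C^{N+1}$ be holomorphic, and let $\eta>0$. Then there are a holomorphic line bundle on $X$, global holomorphic sections $s=(s_0,\dots,s_N)$ of it, and a trivialization over $L^\circ$ in which $|s-F|\le\eta$ on $L^\circ$. If $N=2n+1$, the sections can be chosen to have no common zero and to define an injective immersion $[s]:X\to\mathbb{CP}^{2n+1}$.
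\end{lem}

\begin{proof}
Exhaust $X$ by compact sets $L_m$ with $L_1=L$ and $L_m\subset L_{m+1}^\circ$. Choose indices $j=j_1<j_2<\cdots$ with $\overline{L_m^*}\subset X_{j_m}$. Starting from $F_1=F$ and $\eta_1=\eta$, we construct holomorphic maps $F_m:X_{j_m}\to\C^{N+1}$, numbers $\eta_m>0$, and functions $g_m\in\OO(X_{j_{m+1}})$ without zeros on $L_m$, such that
\begin{equation}\label{e.step}
\Big\|\frac{F_{m+1}}{g_m}-F_m\Big\|_{L_m}<2^{-m}\min_{1\le k\le m}\Big(\eta_k\min_{L_k}|g_k\cdots g_{m-1}|\Big).
\end{equation}
Here an empty product equals $1$. Suppose that $F_k,\eta_k$ for $k\le m$ and $g_k$ for $k<m$ have been chosen. The right-hand side of~\eqref{e.step} is then a known positive number. The hull of $L_m$ in $X_{j_{m+1}}$ lies in $L_m^*\subset X_{j_m}$, so $F_m$ is holomorphic near it. Apply (B) to the components of $F_m$ and pass to a common denominator. This gives $F_{m+1}$ and $g_m$. We may then choose $\eta_{m+1}>0$ freely.

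Fix $k$. By~\eqref{e.step}, the maps $F_m/(g_k\cdots g_{m-1})$, $m\ge k$, converge uniformly on $L_k$ to a map $G_k$. It is holomorphic on $L_k^\circ$ and satisfies
\[
\|G_k-F_k\|_{L_k}\le\eta_k,\qquad G_{k+1}=g_kG_k\ \text{ on }L_k .
\]
The functions $g_k\cdots g_{l-1}$ on $L_k^\circ\cap L_l^\circ=L_k^\circ$, $k<l$, are the transition functions of a line bundle on $X$. The maps $G_k$ represent an $(N+1)$-tuple $s$ of its sections. This proves the first assertion.

Now let $N=2n+1$ and $m\ge2$. Let $e:X_{j_m}\to\C^M$ be a holomorphic embedding, put $\iota=(1,e)$, and consider $F'=F_m+\Lambda\iota$, where $\Lambda$ is a constant matrix. For $x\ne y$ the vectors $\iota(x),\iota(y)$ are linearly independent, so the affine map $\Lambda\mapsto(F'(x),F'(y))$ is surjective. Linearly dependent pairs of vectors in $\C^{2n+2}$ form a variety of codimension $2n+1$, while $(x,y)$ ranges over a manifold of dimension $2n$. Hence, for almost every $\Lambda$, the vectors $F'(x),F'(y)$ are independent whenever $x\neq y$. The same count applies to the pair $F'(x),dF'_x(v)$, where $(x,[v])$ ranges over the projectivized tangent bundle, of dimension $2n-1$.

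Thus, immediately after choosing $F_m$, we can perturb it slightly, preserving~\eqref{e.step}, so that it has no zeros and $[F_m]$ is an injective immersion. We then take $\eta_m$ so small that every holomorphic map within $\eta_m$ of $F_m$ on $L_m^\circ$ has these properties on $L_{m-1}$. Then $s$ has them on $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.crit}]
The implication (i)$\Rightarrow$(ii) is part of the definition, (ii)$\Rightarrow$(iii) follows from~\eqref{e.star}, and (iv)$\Rightarrow$(iii) follows from (A). We assume (iii) and prove all the other statements.

Let $K$ be compact. Take any compact $L$ with $\overline{K^*}\subset L^\circ$, and any $j$ with $\overline{L^*}\subset X_j$. If $p\in L^\circ\setminus\widehat K_{X_j}$, then by (A) there is $f\in\OO(X_j)$ with $f(p)\notin f(K)$. Lemma~\ref{l.bundle}, applied to $F=(1,f)$ with a small $\eta$, gives $g=s_1/s_0\in\M(X)\cap\OO(L^\circ)$ with $g(p)\notin g(K)$. For $c\ne g(p)$ close to $g(p)$, the function $1/(g-c)$ shows that $p\notin\widehat K_X$. Together with~\eqref{e.star} this gives
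\[
\widehat K_X\cap L^\circ\subseteq\widehat K_{X_j}\subseteq K^*\subseteq\widehat K_X\cap L^\circ .
\]
Since $L$ can be arbitrarily large, we obtain $\widehat K_X=K^*=\widehat K_{X_j}$. This proves (a), (ii) and (iv).

If $K=\widehat K_X$, then $K=\widehat K_{X_j}$ for the same $j$. By (B), any $f\in\OO(K)$ can be approximated on $K$ by a quotient $u/v$ of functions in $\OO(X_j)$, with $v\ne0$ on $K$. Applying Lemma~\ref{l.bundle} to $F=(v,u)$ proves (b).

Part (c) is the last assertion of Lemma~\ref{l.bundle}. Quotients of linear forms on $\mathbb{CP}^{2n+1}$ pull back to meromorphic functions on $X$ that separate points and give local coordinates. Hence (i) holds.
\end{proof}

By (C), condition (iv) holds when all the pairs $(X_j,X_{j+1})$ are meromorphically Runge. We obtain the following extension of \cite[Theorem~18]{BoSh26}.

\begin{cor}\label{c.runge}
Let $X=\bigcup_jX_j$ be a long $\C^n$ of any dimension. If every $(X_j,X_{j+1})$ is a meromorphically Runge pair, then $X$ is an $\M$-manifold with properties {\rm(a)}, {\rm(b)} and {\rm(c)}.
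\end{cor}

\section{A Fatou--Bieberbach Domain That Is Not Meromorphically Runge}\label{s.fb}

By a \textit{Fatou--Bieberbach domain} we mean a proper subdomain $\Omega$ of $\C^n$ that is biholomorphic to $\C^n$. We call it \textit{meromorphically Runge} if $(\Omega,\C^n)$ is a meromorphically Runge pair.

\begin{thm}\label{t.fb}
Let $n\ge3$. There are a Fatou--Bieberbach domain $\Omega\subset\C^n$, a set $K\subset\Omega$ that is a biholomorphic image of a closed polydisc, a closed annulus $\mathcal A\subset\C^*$, and a holomorphic immersion $A:\C^*\to\C^n$ such that
\[
A(\partial\mathcal A)\subset K,\qquad A(\mathcal A)\subset\widehat K_{\C^n},\qquad A(\mathcal A)\not\subset\Omega .
\]
In particular, $\Omega$ is not meromorphically Runge.
\end{thm}

Trapping a Riemann surface in a rational hull by the argument principle is a classical device; see Stolzenberg~\cite{St63} and Duval--Sibony~\cite{DuSi95}. The new point is to do this with a compact subset of a Fatou--Bieberbach domain. Our domain is the image of a thin basin of attraction under a covering map. The annulus joins two sheets of the covering.

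In this section we write points of $\C^n$ as $(\zeta,w)\in\C\times\C^{n-1}$, and $\|\cdot\|$ is the maximum norm. The following lemma is a standard filtration argument from complex dynamics.

\begin{lem}\label{l.basin}
There is a Fatou--Bieberbach domain $\Omega_0$ with
\[
\{\|(\zeta,w)\|\le\tfrac14\}\subset\Omega_0\subset\{\|w\|<\max(2,|\zeta|)\}.
\]
\end{lem}

\begin{proof}
Put $w_n=\zeta$ and define $f(\zeta,w)=(\zeta',w')$ by
\[
\zeta'=\tfrac12w_1,\qquad w_j'=\tfrac12w_{j+1}+w_j^2\quad(1\le j\le n-1).
\]
These equations can be solved successively for $w_1,\dots,w_n$, so $f$ is an automorphism. If $\|z\|\le\frac14$, then $\|f(z)\|\le\frac34\|z\|$. Thus the origin is an attracting fixed point, and its basin $\Omega_0$ contains this polydisc. The basin is biholomorphic to $\C^n$ by \cite[Appendix]{RoRu88}.

If $\|w\|\ge\max(2,|\zeta|)$, then $\|w'\|\ge\|w\|^2-\frac12\|w\|\ge\frac32\|w\|$ and $|\zeta'|\le\frac12\|w\|$. So $(\zeta',w')$ satisfies the same inequality, and the orbit tends to infinity.
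\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.fb}]
Let $c(\zeta)=(\zeta^2,\zeta^3,0,\dots,0)\in\C^{n-1}$; this is where $n\ge3$ is used. Consider the local biholomorphism
\[
F(\zeta,w)=\big(e^{2\pi i\zeta},\,c(\zeta)+w\big).
\]
We claim that $F$ is injective on
\[
V=\{(\zeta,w):\|w\|<\tfrac1{64}\max(2,|\zeta|)\}.
\]
Suppose that distinct points $(\zeta,w),(\zeta',w')\in V$ have the same image. Then $k=\zeta'-\zeta$ is a nonzero integer. With $s=(\zeta+\zeta')/2$ we have
\begin{equation}\label{e.diff}
c(s+\tfrac k2)-c(s-\tfrac k2)=k\,\big(2s,\ 3s^2+\tfrac14k^2,\ 0,\dots,0\big).
\end{equation}
Let $D$ be the norm of this vector, so that $D=\|w-w'\|$. The first component gives $D\ge2|s|$, and it gives $D\ge|k|/2$ when $|s|\ge|k|/4$. When $|s|<|k|/4$, the second component gives $D\ge|k|/16$. So $|s|\le D/2$ and $1\le|k|\le16D$ in all cases. It follows that $\max(2,|\zeta|,|\zeta'|)\le32D$. Hence $D\le\|w\|+\|w'\|<D$, a contradiction.

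Next we define the annulus. Choose $\alpha\in\C$ with $\alpha^2=-1/24$, and for $\tau\in\C^*$ put
\[
s(\tau)=\alpha(\tau+\tau^{-1}),\qquad b(\tau)=(2\alpha\tau,\ 3\alpha^2\tau^2,\ 0,\dots,0).
\]
Since $3\alpha^2(\tau^2+\tau^{-2})=3s(\tau)^2+\frac14$, formula~\eqref{e.diff} with $k=1$ gives
\[
b(\tau)+b(\tau^{-1})=c\big(s(\tau)+\tfrac12\big)-c\big(s(\tau)-\tfrac12\big).
\]
We can therefore define $A$ by either of the two expressions
\begin{equation}\label{e.A}
A(\tau)=F\big(s(\tau)-\tfrac12,\ b(\tau)\big)=F\big(s(\tau)+\tfrac12,\ -b(\tau^{-1})\big).
\end{equation}
It is an immersion because $b'\neq0$.

Choose $r\in(0,1)$ so small that $\|b(\tau)\|<1/256$ for $|\tau|=r$, and let $\mathcal A=\{r\le|\tau|\le1/r\}$. Then choose $R\ge1$ so large that $|s\pm\frac12|<R/4$ on $\mathcal A$. By Lemma~\ref{l.basin}, the domain
\[
\Omega_1=\{(R\zeta,w/64):(\zeta,w)\in\Omega_0\}
\]
lies in $V$ and contains the polydisc $Q=\{|\zeta|\le R/4,\ \|w\|\le1/256\}$. Set $\Omega=F(\Omega_1)$ and $K=F(Q)$. Then $\Omega\subset\C^*\times\C^{n-1}$ is biholomorphic to $\C^n$. The first expression in~\eqref{e.A} shows that $A$ maps the inner boundary circle of $\mathcal A$ into $K$. The second shows the same for the outer circle.

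Let $g$ be an entire function without zeros on $K$. Since $K$ is contractible, $g\circ A$ has winding number zero along both boundary circles. By the argument principle it has no zeros in $\mathcal A$. Thus $A(\mathcal A)\subset\widehat K_{\C^n}$, by (A).

Finally, suppose that $A(\mathcal A)\subset\Omega$. Then the first component of $(F|_{\Omega_1})^{-1}\circ A$ is holomorphic near $\mathcal A$. By~\eqref{e.A} it equals $s-\frac12$ on the inner circle and $s+\frac12$ on the outer one. This contradicts the identity theorem. The last assertion of the theorem now follows from (C).
\end{proof}

\section{A Long $\C^n$ Without Closed Positive Currents}\label{s.long}

We now come to the main result.

\begin{thm}\label{t.main}
For every $n\ge3$ there is a long $\C^n$, denoted $X$, on which every closed positive current of bidegree $(1,1)$ is zero. Consequently:
\begin{enumerate}
\item[(i)] $X$ contains no complex hypersurface, and every meromorphic function on $X$ is constant.
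\item[(ii)] Every plurisubharmonic function on $X$ is constant.
\item[(iii)] Every holomorphic map from $X$ to a K\"ahler manifold is constant. In particular, $X$ is not K\"ahler.
\end{enumerate}
\end{thm}

By (i), $\widehat K_X=X$ for every nonempty compact $K$, and all three conditions in the definition of an $\M$-manifold fail.

As in \cite{Wo10,BTFo16}, the manifold is a direct limit of injective self-maps of $\C^n$, each obtained from one model map by composition with automorphisms. The method of \cite{BTFo16} puts a dense set of points into the hull of a ball. That is not enough here, since a hypersurface can avoid a dense set and a current can have full support. We use estimates for the mass instead.

Let $\PP$ be the cone of closed positive $(1,1)$-currents on $\C^n$, and let $\EE$ be the set of injective holomorphic maps $\C^n\to\C^n$. With $\beta=dd^c|z|^2$, put
\[
\|T\|_E=\int_ET\wedge\beta^{n-1},\qquad \nu(T,a,r)=r^{2-2n}\|T\|_{B(a,r)}\qquad(T\in\PP).
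\]
By Lelong's theorem, $\nu(T,a,r)$ is nondecreasing in $r$ \cite[Ch.~III, \S5]{De12}. A \textit{homothety} is a map $h(z)=\lambda z+v$ with $\lambda>0$. It satisfies $\nu(h^*T,a,r)=\nu(T,h(a),\lambda r)$.

For $g\in\EE$ we have $\|g^*T\|_E=\int_{g(E)}T\wedge(g_*\beta)^{n-1}$. The integrand increases with the positive form $g_*\beta$. This has two consequences, the second of which also uses the Cauchy estimates.
\begin{enumerate}
\item[(D)] If $g\in\EE$ and $E$ is a bounded open set, then $\|g^*T\|_E$ and $\|T\|_{g(E)}$ are comparable, with constants independent of $T\in\PP$.
\item[(E)] Let $E\Subset E'$ be open balls. If $g\in\EE$ is close enough to the identity, uniformly on $E'$, then $\|g^*T\|_E\le2\|T\|_{E'}$ and $\|T\|_E\le2\|g^*T\|_{E'}$ for all $T\in\PP$.
\end{enumerate}

The proof of Theorem~\ref{t.main} requires four lemmas. The first is a quantitative form of Theorem~\ref{t.fb}.

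\begin{lem}\label{l.base}
Let $n\ge3$. There are $\phi_0\in\EE$ with $\phi_0(0)=0$ and $\phi_0'(0)=I$, a ball $B(z_0,\rho)$ with $|z_0|>2\rho$, and constants $t_0,C_0>0$ such that
\[
\nu(\phi_0^*T,0,t)\le C_0\,\nu(\phi_0^*T,z_0,\rho)\qquad(T\in\PP,\ 0<t\le t_0).
\]
\end{lem}

\begin{proof}
Let $\Omega,K,\mathcal A,A$ be as in Theorem~\ref{t.fb}, and let $\phi:\C^n\to\Omega$ be biholomorphic. Choose $\rho$ so that $W=\phi(B(0,\rho))$ contains $K$. The set $A(\mathcal A)$ is connected and meets both $\Omega$ and its complement, so $A(\mathcal A)\cap\Omega$ is not compact. Hence there are $p$ with $|p|>2\rho$ and $\tau_0\in\mathcal A$ such that $q:=\phi(p)=A(\tau_0)$. Since $q\notin K$, the point $\tau_0$ lies in the interior of $\mathcal A$.

Choose affine automorphisms $g_1,\dots,g_n$ of $\C^n$ that fix $q$, are so close to the identity that $g_j(K)\subset W$, and are such that the derivatives of the maps $A_j=g_j\circ A$ at $\tau_0$ form a basis of $\C^n$. As $W$ is contractible, there are smooth $2$-chains $\sigma_j$ in $W$ with the same boundary as $A_j|_{\mathcal A}$. Let $\delta>0$ be smaller than the distance from all the $\sigma_j$ to $\partial W$. Fix a smooth function $\chi\ge0$, compactly supported in $B(0,\delta)$, with $\chi\ge1$ on $B(0,\delta/2)$.

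For $T\in\PP$, the convolution $T*\chi$ is a smooth, positive, exact form. The coefficients of $T$ are measures dominated by a constant multiple of $T\wedge\beta^{n-1}$. By Stokes' theorem,
\begin{equation}\label{e.stokes}
\sum_j\int_{\mathcal A}A_j^*(T*\chi)=\sum_j\int_{\sigma_j}T*\chi\le C\,\|T\|_W,
\end{equation}
where $C$ does not depend on $T$.

To bound the left-hand side from below, write $T=i\sum T_{kl}\,dz_k\wedge d\bar z_l$ and put $W'=B(q,\delta/4)$. Let $M$ be the positive semidefinite Hermitian form with matrix $(T_{kl}(W'))$. Its trace is a fixed positive multiple of $\|T\|_{W'}$. At every point of $W'$ the coefficient matrix of $T*\chi$ is at least $M$. There are a disc in $\mathcal A$ about $\tau_0$ and a constant $c>0$, both independent of $T$, such that for $\tau$ in this disc
\[
A_j(\tau)\in W'\quad(1\le j\le n),\qquad \sum_jM\big(A_j'(\tau),A_j'(\tau)\big)\ge c\operatorname{tr}M .
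\]
The integrands on the left of~\eqref{e.stokes} are nonnegative everywhere, so $\|T\|_{W'}\le C'\|T\|_W$ with $C'$ independent of $T$.

Choose $t_0$ with $\phi(B(p,t_0))\subset W'$. By (D) and the monotonicity of $\nu$, there is $C_0$ such that $\nu(\phi^*T,p,t)\le C_0\,\nu(\phi^*T,0,\rho)$ for $t\le t_0$. Affine automorphisms preserve $\PP$, so we may take $\phi_0(z)=\phi'(p)^{-1}(\phi(z+p)-q)$ and $z_0=-p$.
\end{proof}

The next lemma is a special case of a theorem of Forstneri\v c and Rosay \cite[Theorem~2.3]{FoRo93}. We include a direct proof.

\begin{lem}\label{l.balls}
Let $B_0,B_1$ be disjoint closed balls in $\C^n$, $n\ge2$, and let $h_0,h_1$ be homotheties with $h_0(B_0)\cap h_1(B_1)=\varnothing$. Then there are automorphisms of $\C^n$ that are arbitrarily close to $h_0$ on $B_0$ and to $h_1$ on $B_1$.
\end{lem}

\begin{proof}
Two disjoint closed balls are mapped to disjoint discs by some linear functional, and hence by all nearby ones. So we can choose linear coordinates $z=(z_1,z')$, $z'=(z_2,\dots,z_n)$, in which the discs $z_1(B_j)$ are disjoint and the discs $z_2(h_j(B_j))$ are disjoint. Write $h_j(z)=\lambda_jz+(u_j,v_j)$. By Runge's theorem there are polynomial maps $f_1,g_1$ close to $\log\lambda_j$ and $v_j$ on $z_1(B_j)$. There are also polynomials $f_2,g_2$ close to $\log\lambda_j$ and $u_j$ on a fixed neighborhood of $z_2(h_j(B_j))$. The automorphism $z\mapsto(z_1,e^{f_1(z_1)}z'+g_1(z_1))$, followed by $z\mapsto(e^{f_2(z_2)}z_1+g_2(z_2),z')$, has the required property.
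\end{proof}

\begin{lem}\label{l.one}
Let $n\ge3$. There is a constant $C_1$, depending only on $n$, with the following property. Given $a\in\C^n$, $0<R<|a|$ and $r,\varepsilon>0$, there is $\phi\in\EE$ such that $|\phi(z)-z|<\varepsilon$ for $|z|\le R$ and
\[
\nu(\phi^*T,0,R)\le C_1\,\nu(\phi^*T,a,r)\qquad(T\in\PP).
\]
\end{lem}

\begin{proof}
We use the notation of Lemma~\ref{l.base}. Fix $R'$ with $R<R'<\min(2R,|a|)$. Decreasing $r$ only strengthens the assertion, so we may assume that the closures $B_0$ of $B(0,R')$ and $B_1$ of $B(a,r)$ are disjoint. Let $h_1$ be the homothety that maps $B(a,r)$ onto $B(z_0,2\rho)$. Let $h_0(z)=tz$, where $t>0$ is so small that
\[
2tR\le t_0,\qquad h_0(B_0)\cap h_1(B_1)=\varnothing,\qquad |t^{-1}\phi_0(tz)-z|<\varepsilon/2\ \text{ on }B_0 .
\]
Take an automorphism $\Psi$ as in Lemma~\ref{l.balls}, and put $\phi=h_0^{-1}\circ\phi_0\circ\Psi$. If the approximation is close enough, then $|\phi(z)-z|<\varepsilon$ on $B_0$. Moreover, (E) applies to $h_j^{-1}\circ\Psi$ on $B_j$ and gives, for all $S\in\PP$,
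\[
\nu(\Psi^*S,0,R)\le2^{2n-1}\nu(S,0,2tR),\qquad \nu(S,z_0,\rho)\le2^{2n-1}\nu(\Psi^*S,a,r).
\]
Take $S=\phi_0^*(h_0^{-1})^*T$, so that $\Psi^*S=\phi^*T$. Lemma~\ref{l.base} now gives the result with $C_1=2^{4n-2}C_0$.
\end{proof}

Because $C_1$ is uniform, Lemma~\ref{l.one} can be applied at many points $a$ in succession. A ball contains on the order of $\delta^{-2n}$ disjoint balls of radius $\delta$, and the current is forced to have mass of order at least $\delta^{2n-2}$ in each. This yields an arbitrarily small constant.

\begin{lem}\label{l.many}
Let $n\ge3$ and $R,\varepsilon>0$, and let $U$ be an open ball whose closure does not meet the closure of $B(0,R)$. Then there is $\Phi\in\EE$ such that
\[
\|\Phi^*T\|_{B(0,R)}\le\varepsilon\,\|\Phi^*T\|_U\qquad(T\in\PP).
\]
\end{lem}

\begin{proof}
There is $c>0$, depending only on $U$, such that for every small $\delta>0$ the set $U$ contains $N\ge c\delta^{-2n}$ pairwise disjoint balls $B(a_i,\delta)$ with $|a_1|>\dots>|a_N|$. Choose radii $R_i$ such that
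\[
|a_1|>R_1>|a_2|>R_2>\dots>|a_N|>R_N>R .
\]
Choose $r\in(0,\delta/2]$ with $|a_i|+2r<R_{i-1}$ for $2\le i\le N$. Let $\phi_i$ be given by Lemma~\ref{l.one} for $a_i$, $R_i$ and $r$, with a tolerance $\varepsilon'$. Put
\[
\Phi=\phi_N\circ\dots\circ\phi_1,\qquad \psi_1=\mathrm{id},\qquad\psi_i=\phi_{i-1}\circ\dots\circ\phi_1\quad(i\ge2).
\]
For $j<i$, the map $\phi_j$ is within $\varepsilon'$ of the identity on $B(0,R_{i-1})$. So, for small $\varepsilon'$, the map $\psi_i$ is within $N\varepsilon'$ of the identity on $B(0,|a_i|+2r)$. We fix $\varepsilon'$ so small that, for each $i$, (E) applies to $\psi_i$ and to both pairs
\[
B(0,R)\Subset B(0,R_i),\qquad B(a_i,r)\Subset B(a_i,2r).
\]

Let $T\in\PP$, $S=\Phi^*T$ and $T_i=(\phi_N\circ\dots\circ\phi_i)^*T$. Then $S=\psi_i^*T_i$, and $T_i$ is the pullback by $\phi_i$ of an element of $\PP$. With $R_*=\sup_U|z|$ we obtain
\begin{align*}
\|S\|_{B(0,R)}&\le2R_*^{2n-2}\,\nu(T_i,0,R_i)\le2C_1R_*^{2n-2}\,\nu(T_i,a_i,r)\\
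&\le C_2\,\nu(S,a_i,2r)\le C_2\,\delta^{2-2n}\|S\|_{B(a_i,\delta)},
\end{align*}
where $C_2=2^{2n}C_1R_*^{2n-2}$ does not depend on $\delta$. Summing over $i$ and dividing by $N$ gives
\[
\|S\|_{B(0,R)}\le C_2c^{-1}\delta^2\,\|S\|_U .
\]
It suffices to choose $\delta$ with $C_2c^{-1}\delta^2\le\varepsilon$ at the outset.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}]
A sequence $\Phi_1,\Phi_2,\ldots$ in $\EE$ determines a long $\C^n$, namely the direct limit $X=\bigcup_mX_m$ in which each $X_m$ is a copy of $\C^n$ and the inclusion $X_m\subset X_{m+1}$ is $\Phi_m$. Choose a sequence of pairs $(k_m,l_m)$ of positive integers, with $k_m\le m$, in which every pair occurs infinitely often.

Suppose that $\Phi_1,\dots,\Phi_{m-1}$ have been chosen, and write $(k,l)=(k_m,l_m)$. Let $\psi=\Phi_{m-1}\circ\dots\circ\Phi_k$, which is the identity if $k=m$, and let $R=\max_{|z|\le l}|\psi(z)|$. Since $\psi$ is an open map, $\psi(B(0,l))\subset B(0,R)$. For the same reason, $\psi(B(0,l+1))$ contains a ball $U$ whose closure misses the closure of $B(0,R)$. By (D) there is a constant $C$ such that
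\[
\|\psi^*S\|_{B(0,l)}\le C\|S\|_{B(0,R)},\qquad\|S\|_U\le C\|\psi^*S\|_{B(0,l+1)}\qquad(S\in\PP).
\]
Let $\Phi_m$ be the map given by Lemma~\ref{l.many} for $R$, $U$ and $\varepsilon=1/(mC^2)$. This completes the construction of $X$.

Let $T$ be a closed positive $(1,1)$-current on $X$, and let $T_m\in\PP$ be its restriction to $X_m$. At step $m$ we have $T_m=\Phi_m^*T_{m+1}$ and $T_k=\psi^*T_m$, and therefore
\[
\|T_k\|_{B(0,l)}\le\frac1m\,\|T_k\|_{B(0,l+1)} .
\]
For fixed $(k,l)$ the mass on the right is finite, and the inequality holds for infinitely many $m$. Hence $T_k=0$ on $B(0,l)$ for all $k$ and $l$, that is, $T=0$.

A hypersurface defines a nonzero closed positive current of integration, and a nonconstant meromorphic function has a nonempty level hypersurface. This proves (i). If $u\not\equiv-\infty$ is plurisubharmonic, then $dd^cu=0$, so $u$ is smooth. Then $e^u\,du\wedge d^cu=dd^ce^u=0$, and $u$ is constant. This proves (ii). Finally, the pullback of a K\"ahler form by a nonconstant holomorphic map is closed, positive and nonzero, which proves (iii).
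\end{proof}

\section{Further results}

The construction of Section~\ref{s.fb} has no direct counterpart in dimension two. Indeed, let $c$ be a scalar entire function, and suppose that $(e^{2\pi i\zeta},c(\zeta)+w)$ is injective on $\{|w|<\varepsilon\max(2,|\zeta|)\}$. Then $|c(\zeta+1)-c(\zeta)|\ge\varepsilon\max(2,|\zeta|)$ on $\C$, which contradicts Liouville's theorem applied to the reciprocal. We can, however, show that a single domain that is not meromorphically Runge is all that is needed to eliminate meromorphic functions.

\begin{thm}\label{t.two}
The following are equivalent.
\begin{enumerate}
\item[(i)] Every long $\C^2$ is an $\M$-manifold.
\item[(ii)] Every long $\C^2$ has a nonconstant meromorphic function.
\item[(iii)] Every Fatou--Bieberbach domain in $\C^2$ is meromorphically Runge.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (i) implies (ii), and (iii) implies (i) by Corollary~\ref{c.runge}. Suppose that (iii) fails for a domain $\Omega=\phi(\C^2)$, where $\phi\in\EE$. We adapt the scheme of \cite[\S3]{BTFo16} to show that (ii) fails. Hulls without a subscript are taken in $\C^2$.

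First, there are a closed ball $K$ and a point $p\notin K$ with $\phi(p)\in\widehat{\phi(K)}$. Otherwise, for every closed ball $K$, the hull $\widehat{\phi(K)}$ would be the union of $\phi(K)$ and a compact set $K'$ disjoint from $\Omega$. By (B), some meromorphic function holomorphic near this hull would be close to $0$ on $\phi(K)$ and to $1$ on $K'$. This forces $K'=\varnothing$, so $\Omega$ would be meromorphically Runge by (C).

Next, for every closed ball $B$ and every point $a\notin B$, there is $\Phi\in\EE$ with
\begin{equation}\label{e.swallow}
\Phi(a)\in\widehat{\Phi(B)} .
\end{equation}
To see this, apply Lemma~\ref{l.balls} to two homotheties. The first maps $B$ onto a ball that contains $K$ in its interior and misses $p$. The second, used on a small ball about $a$, is the translation taking $a$ to $p$. After composing with a small translation, we obtain an automorphism $\Psi$ with $\Psi(B)\supset K$ and $\Psi(a)=p$. Then $\Phi=\phi\circ\Psi$ satisfies~\eqref{e.swallow}.

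Now enumerate as $(B_m,a_m)$ all pairs consisting of a closed ball in $X_1=\C^2$ with rational center and radius, and a point of $X_1$ with rational coordinates. Construct a direct limit $X=\bigcup_mX_m$ as follows. At step $m$, choose a small ball in the coordinates of $X_m$ that lies in $B_m$ and misses $a_m$. By~\eqref{e.swallow}, we can choose the inclusion $\Phi_m:X_m\to X_{m+1}$ so that $a_m$ lies in the hull of this ball in $X_{m+1}$, and hence in that of $B_m$.

Any $f\in\M(X)$ is holomorphic near some rational closed ball $B\subset X_1$. By~\eqref{e.star}, every rational point of $X_1$ belongs to $\widetilde B_X$. Thus $|f|\le\|f\|_B$ on a dense subset of $X_1$, so $f|_{X_1}$ is a bounded entire function. Hence $f$ is constant on $X_1$, and therefore on $X$.
\end{proof}

\noindent\textbf{Remark.} By Theorems~\ref{t.fb} and~\ref{t.main}, the three statements of Theorem~\ref{t.two} are false in every dimension $n\ge3$. We do not know whether they are true in dimension two.

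\end{document}
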